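\documentclass[amsmath,amssymb,aps,showkeys,floatfix,prd,a4paper]{revtex4}
\usepackage{bm}
\newcommand{\G}{{\cal G}}
\newcommand{\N}{{\cal N}}

\begin{document}

\title{Sharp bounds on inclusive heavy quark photoproduction in $pPb$ and $PbPb$ collisions at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on inclusive heavy quark photoproduction in the leading order Color Dipole formalism that do not depend on a parametrization of the dipole amplitude. Below an explicit transverse momentum $p_*$, with $m_Q\le p_*\le(3\sqrt3-4)^{1/2}m_Q$, the quark spectrum including all twists is a positive average of the integrated gluon distribution. Glauber--Mueller rescattering suppresses the spectrum for every non-negative unintegrated gluon distribution if and only if $p_T\le p_*$. We then prove a comparison principle for the integrated gluon distribution under the fixed coupling Balitsky--Kovchegov equation. It shows that a uniform relative uncertainty in the initial condition cannot grow with the energy. For a class of initial conditions containing the McLerran--Venugopalan model, it also gives optimal upper and lower bounds on the nuclear spectrum below $p_*$, at all energies, in terms of proton spectra. Above $p_*$ we obtain a ceiling on the Cronin enhancement that depends only on the kinematics.
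\end{abstract}
\keywords{Ultraperipheral Collisions, Heavy Quark Production, Nuclear Shadowing, QCD dynamics}

\maketitle

Ultraperipheral collisions at the LHC probe protons and nuclei with almost real photons at very high energies. In this regime the gluon density is large, and multiple scattering and non-linear evolution are expected to matter \cite{cgc}. Open heavy flavor is a natural probe of both effects, since the quark mass is perturbative and, for charm, comparable to the nuclear saturation scale. The first data on inclusive $D^0$ photoproduction in $PbPb$ collisions are now available \cite{cms,alice}. To use such data as a test of the Color Dipole formalism, one must know which predictions follow from the formalism and which follow from a particular fit of the dipole amplitude.

The transverse momentum distributions for this process were first computed in the dipole approach by Gon\c{c}alves, Sampaio dos Santos and Sena \cite{gss}. They compared two proton models, found differences of 10--20\% that became smaller for a lead target, and concluded that the model uncertainty is small. Later studies used the running coupling Balitsky--Kovchegov (BK) equation and other gluon distributions \cite{glm,gsw1,gsw2,cgls}, as well as collinear factorization \cite{cis}. A nuclear modification factor of about 0.7 at low $p_T$ was obtained in Ref.~\cite{glm}, while the three nuclear inputs of Ref.~\cite{gsw2} give $B^0$ cross sections that differ by up to a factor of about seven. In related processes, suppression at low $p_T$ and a Cronin peak that fades with the energy have been found from asymptotic expansions and numerical solutions \cite{kkt,iit,ns,imtw,cmm}. These results refer to specific amplitudes or to limiting kinematics. In what follows we replace the comparison of models by inequalities valid for whole classes of amplitudes. We determine the exact range of $p_T$ in which no admissible model produces a Cronin enhancement, show that rescattering and evolution do not amplify a uniform model uncertainty, and bound the nuclear spectrum from both sides at every energy. To our knowledge these results, and the comparison principle used to derive them, are new.

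We begin with the formalism. For one direction of the photon, the spectrum of a quark with mass $m\equiv m_Q$, rapidity $Y$ and transverse momentum $p\equiv p_T$ produced on a target $h$ is \cite{gsw1,glm}
\begin{equation}
\frac{d\sigma}{dY d^2p}=\int dz\; n(\omega)\,\Sigma_h(z,p,m;x),\qquad
\Sigma_h\equiv\frac{d\sigma(\gamma h\to Q\bar QX)}{dz\,d^2p}.
\label{upc}
\end{equation}
Here $z$ is the fraction of the photon momentum carried by the quark, and $n\ge0$ is the flux per unit $\ln\omega$ at $\omega=\sqrt{p^2+m^2}\,e^Y/2z$. The variable $x$ may be any function of $z$, $p$, $m$ and the photon--nucleon energy $W$, provided the same one is used for all targets. Writing the dipole cross section as
\begin{equation}
\sigma_{dh}(x,r)=2\int d^2b\;\N_h(x,r,b)=\int d^2k\,f_h(x,k)\,\big(1-e^{i\bm k\cdot\bm r}\big),
\label{sig}
\end{equation}
the spectrum used in Ref.~\cite{gss} becomes \cite{gsw1,glm}
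\begin{eqnarray}
\Sigma_h&=&C\int d^2k\,f_h(x,k)\,H(k^2),\qquad C=\frac{N_c\alpha_{em}e_Q^2}{4\pi^2},
\label{spec}\\
H(k^2)&=&\int_0^{2\pi}\frac{d\theta_k}{2\pi}\left\{a\left|\frac{\bm p}{D}-\frac{\bm p+\bm k}{D'}\right|^2
+m^2\left(\frac1D-\frac1{D'}\right)^2\right\},
\label{kernel}
\end{eqnarray}
with $D=p^2+m^2$, $D'=(\bm p+\bm k)^2+m^2$ and $a=z^2+(1-z)^2\in[1/2,1]$. The nuclear modification factor is $R=\Sigma_A/(A\Sigma_p)$.

We assume that the proton cross section is isotropic, saturates at a finite value $\sigma_0=\int d^2k\,f_p$, and has $f_p\ge0$. Positivity holds for any ensemble of Wilson lines $U$: since $\sigma_{dh}=N_c^{-1}\int d^2b\,\langle{\rm tr}\,|U(\bm b+\bm r)-U(\bm b)|^2\rangle$, one has $f_h\propto\langle{\rm tr}\,|\tilde U(\bm k)|^2\rangle$. Parametrizations fitted in coordinate space can violate it \cite{gp}, and those that do are outside our analysis. The quantity that we will control is
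\begin{equation}
\G_h(x,s)=\int d^2k\,f_h(x,k)\,\min(k^2,s),
\label{G}
\end{equation}
which to leading logarithmic accuracy is $4\pi^2\alpha_s/3$ times the integrated gluon distribution at the squared scale $s$. Let ${\cal C}$ be the set of continuous, concave, non-decreasing functions $\varphi(u)$ on $u\ge0$ with $\varphi(0)=0$ and $\varphi(u)/u\to0$ at infinity. Each of them can be written as $\varphi(u)=\int_0^\infty ds\,[-\varphi''(s)]\min(u,s)$, where $-\varphi''$ is a non-negative measure. Therefore
\begin{equation}
\G_1(s)\le\mu\,\G_2(s)\ \ \mbox{for all } s
\quad\Longrightarrow\quad
\int d^2k\,f_1\,\varphi(k^2)\le\mu\int d^2k\,f_2\,\varphi(k^2)\ \ \mbox{for all }\varphi\in{\cal C}.
\label{order}
\end{equation}
This is the increasing concave order of probability theory \cite{shaked}.

Two constructions of the nuclear amplitude are in use. In the Glauber--Mueller (GM) scenario, adopted in Ref.~\cite{gss}, one sets at each $x$
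\begin{equation}
\N_A(x,r,b)=1-\exp\left[-\tfrac12\,\sigma_{dp}(x,r)\,T(b)\right],\qquad \int d^2b\,T(b)=A.
\label{GM}
\end{equation}
The $x$ dependence of $\sigma_{dp}$ is arbitrary here. In the BK scenario \cite{lm,glm,cgls} one has $\sigma_{dp}=2S_\perp\N_p$, and at an initial $x_0$
\begin{equation}
\N_p=1-e^{-\Omega(r)},\qquad \N_A=1-e^{-\lambda\Omega(r)},\qquad \lambda=S_\perp T(b).
\label{IC}
\end{equation}
The BK equation \cite{bk} is then solved separately at each $b$ with $\lambda\ge1$, while $\N_A=\lambda\N_p$ is used in the periphery $\lambda<1$. Those references use a running coupling. Our proofs in this scenario are for the leading order equation with fixed coupling. We allow any $\Omega$ that vanishes at least as a positive power of $r$ and is a Gaussian mixture,
\begin{equation}
\Omega(r)=\Omega_0r^2+\int_0^\infty\nu(dV)\,\big(1-e^{-Vr^2/4}\big),\qquad \Omega_0\ge0,\quad\nu\ge0.
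\label{mix}
\end{equation}
This class contains the Golec-Biernat--W\"usthoff (GBW) form $\Omega=Q_0^2r^2/4$ \cite{gbw}. It also contains the McLerran--Venugopalan form $\Omega=(Q_0^2r^2/4)\ln[e_ce+1/(r\Lambda_{\rm QCD})]$ with $e_ce\ge1$, used in Refs.~\cite{glm,cgls}. Indeed,
\[
r^2\ln\Big(1+\frac\beta r\Big)=\frac1\pi\int_0^\infty d\tau\,\arctan\Big(\frac{\beta}{\sqrt\tau}\Big)\frac{r^2}{r^2+\tau},
\qquad
\frac{r^2}{r^2+\tau}=\int_0^\infty dy\,\tau e^{-\tau y}\big(1-e^{-yr^2}\big),
\]
where the first identity is checked by differentiating with respect to $\beta$.

Our first result concerns the kernel. Define $c=(m^2-p^2)/(m^2+p^2)$, let $c_*$ be the root in $(-1/10,0]$ of
\begin{equation}
4ac+(1-a)(1+c)(1+6c-9c^2)=0,
\label{cubic}
\end{equation}
and set $p_*^2(z)=m^2(1-c_*)/(1+c_*)$.

\medskip\noindent
{\bf Result 1.} {\it The kernel $H$ belongs to ${\cal C}$ if and only if $p\le p_*(z)$. In this range
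\begin{equation}
\Sigma_h=C\,\frac{a(p^4+m^4)+2p^2m^2}{(p^2+m^2)^4}\int_0^\infty ds\;w(s)\,\G_h(x,s),
\label{avg}
\end{equation}
where $w=-H''/H'(0)$ is a probability density independent of the target. For $p>p_*(z)$ one has $H''(0)>0$.}
\medskip

The prefactor in Eq.~(\ref{avg}) is the collinear Born factor \cite{glm}, but no collinear expansion has been made. To prove the result we use $|\bm p/D-(\bm p+\bm k)/D'|^2+m^2(1/D-1/D')^2=k^2/(DD')$. With $v=k^2/D$ and $\rho=(1+2cv+v^2)^{1/2}$, the azimuthal averages of $1/D'$ and $1/D'^2$ are $1/(D\rho)$ and $(1+v)/(D^2\rho^3)$. Hence
\begin{equation}
H=\frac aD\left\{\frac v\rho+\eta\left[1-\frac2\rho+\frac{1+v}{\rho^3}\right]\right\},\qquad
\eta=\frac{1-a}{a}\,\frac{1+c}{2}\in\Big[0,\frac{1+c}2\Big].
\label{closed}
\end{equation}
Two differentiations give $-H''=aP(v)/(D^3\rho^7)$, where $P=\sum_{j=0}^4P_jv^j$ and
\begin{eqnarray}
P_4&=&2c+4\eta,\nonumber\\
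P_3&=&5c^2+3+\eta\,(16c-6),\nonumber\\
P_2&=&2c^3+10c+\eta\,(22c^2-6c-10),\nonumber\\
P_1&=&5c^2+3+\eta\,(12c^3-3c^2-20c+9),\nonumber\\
P_0&=&2c+\eta\,(1+6c-9c^2).
\label{coef}
\end{eqnarray}
The left side of Eq.~(\ref{cubic}) is $2aP_0$. Concavity requires $P_0\ge0$, and we now show that this local condition is sufficient.

Consider first $0\le c\le1$. Since $P$ is affine in $\eta$, it is enough to check the two endpoints. At $\eta=0$ all coefficients are non-negative. At $\eta=(1+c)/2$,
\[
2P=(4+8c)v^4+(26c^2+10c)v^3+(26c^3+16c^2+4c-10)v^2+q(c)\,v+(1-c)(9c^2+12c+1),
\]
with $q=12c^4+9c^3-13c^2-11c+15$. From $c^4\ge c^2-1/4$ and $c^2\le c$ we get $q\ge9c^3-12c+12\ge20/3$. Thus $2P\ge v\,(4v^3-10v+20/3)\ge0$, because the minimum of $4v^3-10v$ on $v\ge0$ is $-(20/3)\sqrt{5/6}$.

Consider next $c<0$ with $P_0\ge0$. Since $\eta\le1/2$, this requires $2|c|\le\eta(1-6|c|)$, so that $|c|\le1/10$ and $\eta\ge2|c|$. Equation (\ref{coef}) then gives
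\[
P/v\ \ge\ 3\eta\,v^3+(3-8\eta)\,v^2-(1+10\eta)\,v+3+9\eta .
\]
The right side is affine in $\eta$. At $\eta=0$ it is $3v^2-v+3>0$. At $\eta=1/2$ it is one half of $3v^3-2v^2-12v+15$, which exceeds $(v-7/5)^2(3v+32/5)\ge0$. Hence $P\ge0$ in this case too.

At fixed $a$, $P_0$ is negative for $c\le-1/10$, strictly increasing on $[-1/10,0]$ and non-negative on $[0,1]$. The root $c_*$ is therefore unique in the stated interval, and $H$ is concave exactly for $c\ge c_*$. A concave, non-negative and bounded function on the half line with $H(0)=0$ belongs to ${\cal C}$. Equation (\ref{avg}) follows from $\int ds\,(-H'')=H'(0)=[a+(1-a)(1-c^2)/2]/D^2$, which completes the proof.

The threshold grows from $p_*=m$ at $z=0,1$ to its maximum at $z=1/2$. There Eq.~(\ref{cubic}) reduces to $9c^2+12c+1=0$, so that $p_*^2=(3\sqrt3-4)m^2$. Some values are listed in Table~\ref{tab}. If $x$ does not depend on $z$, as in Ref.~\cite{gss}, the $z$-integrated photon--hadron spectrum is obtained by setting $a=2/3$.

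\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline\hline
$z$ & $a$ & $p_*/m_Q$ & {\bf charm} (GeV) & {\bf bottom} (GeV)\\ \hline\hline
0 or 1 & 1 & 1 & 1.27 & 4.50\\ \hline
0.1 or 0.9 & 0.82 & 1.040 & 1.32 & 4.68\\ \hline
0.25 or 0.75 & 0.625 & 1.075 & 1.37 & 4.84\\ \hline
0.5 & 0.5 & 1.094 & 1.39 & 4.92\\ \hline
integrated & 2/3 & 1.068 & 1.36 & 4.81\\ \hline\hline
\end{tabular}
\caption{The quark transverse momentum $p_*$ below which a Cronin enhancement is impossible, from Eq.~(\ref{cubic}), for $m_c=1.27$ GeV and $m_b=4.5$ GeV.}
\label{tab}
\end{table}

We now apply this property to the Glauber--Mueller amplitude.

\medskip\noindent
{\bf Result 2.} {\it In the GM scenario, $\G_A(x,s)\le A\,\G_p(x,s)$ for all $x$ and $s$. The inequality $R\le1$ holds for every $f_p\ge0$ if and only if $p\le p_*(z)$.}
\medskip

We use the expansion of the nuclear gluon distribution in multiple convolutions \cite{nss}. The exponential in Eq.~(\ref{GM}) is the characteristic function of $\bm k_1+\dots+\bm k_j$, where the kicks are independent with density $f_p/\sigma_0$ and $j$ is Poisson distributed with mean $\bar\jmath=\sigma_0T/2$. For $\varphi\in{\cal C}$,
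\begin{equation}
\big\langle\varphi(|\bm k_1+\dots+\bm k_j|^2)\big\rangle\le\big\langle\varphi(k_1^2+\dots+k_j^2)\big\rangle\le j\,\big\langle\varphi(k_1^2)\big\rangle .
\label{jensen}
\end{equation}
The first step is Jensen's inequality for the average over the azimuths, which removes the cross terms. The second is the subadditivity of $\varphi$. Averaging over $j$ and using $2\int d^2b\,\bar\jmath=A\sigma_0$, we obtain $\int d^2k\,f_A\varphi\le A\int d^2k\,f_p\varphi$. The choices $\varphi=\min(u,s)$ and $\varphi=H$ give the two inequalities.

For the converse take $\sigma_{dp}=\sigma_0(1-e^{-Q_0^2r^2/4})$. After $j$ kicks the squared momentum is exponentially distributed with mean $jQ_0^2$. Since $H'''$ is bounded, $\langle H\rangle=H'(0)jQ_0^2+H''(0)j^2Q_0^4+O(j^3Q_0^6)$. The Poisson average of $j(j-1)$ is $\bar\jmath^{\,2}$, and so
\begin{equation}
R=1+\frac{H''(0)}{H'(0)}\,\frac{\sigma_0Q_0^2}{2A}\int d^2b\,T^2(b)+O(Q_0^4).
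\label{cronin}
\end{equation}
By Result 1, this exceeds unity at any given $p>p_*$ when $Q_0$ is small enough. The threshold cannot be improved.

To go further we need a property of Gaussian mixtures. Let $\Omega$ have the form (\ref{mix}), and let $\langle\dots\rangle_\lambda$ denote the average over the momentum whose characteristic function is $e^{-\lambda\Omega}$. Then, for $\lambda\ge1$,
\begin{equation}
\big\langle\min(\lambda k^2,s)\big\rangle_1\ \le\ \big\langle\min(k^2,s)\big\rangle_\lambda\ \le\ \lambda\,\big\langle\min(k^2,s)\big\rangle_1 .
\label{thick}
\end{equation}
Indeed, by the L\'evy--Khintchine formula \cite{sato}, $e^{-\lambda\Omega}=\langle e^{-V_\lambda r^2/4}\rangle$, where $V_\lambda$ is a non-decreasing process in $\lambda$ with independent stationary increments and $V_0=0$. At fixed $V_\lambda$ the variable $k^2$ is exponential with mean $V_\lambda$. The middle term of Eq.~(\ref{thick}) is thus $\langle\vartheta(V_\lambda)\rangle$, where $\vartheta(V)=V(1-e^{-s/V})$ is bounded, concave and increasing. The increment $\langle\vartheta(V_\lambda+V'_\epsilon)-\vartheta(V_\lambda)\rangle$, with $V'$ an independent copy, does not increase with $\lambda$. Hence $\langle\vartheta(V_\lambda)\rangle$ is concave in $\lambda$, and as it vanishes at $\lambda=0$ the upper bound follows. For rational $\lambda$, exchangeability of the increments shows that the mean of $\lambda V_1$ at fixed $V_\lambda$ is $V_\lambda$. Jensen's inequality then gives the lower bound, which extends to all $\lambda\ge1$ by continuity.

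The authors of Ref.~\cite{gss} observed that their two models were closer for lead than for the proton. The next statement is a general counterpart of this observation.

\medskip\noindent
{\bf Result 3.} {\it Let two proton cross sections be bounded Gaussian mixtures with $\mu^{-1}\le\G_{p,1}/\G_{p,2}\le\mu$ for all $s$. In the GM scenario the same bounds hold for $\G_{A,1}/\G_{A,2}$ and, when $p\le p_*$, for $\Sigma_{A,1}/\Sigma_{A,2}$.}
\medskip

If $\bm X$ is an isotropic Gaussian vector with $\langle X^2\rangle=V$, then $|\bm k+\bm X|^2/V$ is distributed as a sum of $j+1$ independent unit exponentials, where $j$ is Poisson distributed with mean $k^2/V$. For $\varphi=\min(u,s)$, the average of $\varphi$ at fixed $j$ has non-negative, non-increasing differences in $j$. Derivatives with respect to a Poisson mean act as finite differences, so
\[
\varphi_X(k^2)=\big\langle\varphi(|\bm k+\bm X|^2)-\varphi(X^2)\big\rangle\in{\cal C}.
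\]
The same holds when $\bm X$ is a mixture of Gaussians. Now insert $f_\theta=(1-\theta)f_{p,1}+\theta\mu f_{p,2}$ in Eq.~(\ref{GM}). The total kick $\bm X$ is such a mixture for each $\theta\in[0,1]$, and Eq.~(\ref{order}) gives
\[
\frac{d}{d\theta}\big\langle\varphi(X^2)\big\rangle=\frac T2\int d^2k\,(\mu f_{p,2}-f_{p,1})\,\varphi_X(k^2)\ge0 .
\]
By the upper bound in Eq.~(\ref{thick}), the value at $\theta=1$ is at most $\mu$ times the value for $f_{p,2}$. Integration over $b$ gives $\G_{A,1}\le\mu\G_{A,2}$. Exchanging the two models and using Result 1 completes the proof.

We turn to the evolution. An inequality between dipole amplitudes at each $r$ does not by itself order the spectra, because the kernel oscillates in coordinate space. We need instead to show that the BK equation preserves the order (\ref{order}). At fixed $b$ write $1-\N(r)=\langle e^{i\bm k\cdot\bm r}\rangle$ and define
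\begin{equation}
F(s)={\rm Prob}\,(k^2>s),\qquad
g(s)=\frac{\langle\min(k^2,s)\rangle}{s}=\int_0^1dy\,F(sy),\qquad
(JF)(s)=\int_s^\infty\frac{ds'}{s'}F(s').
\end{equation}
The evolution variable is $t=(\alpha_sN_c/\pi)\ln(x_0/x)$. We consider initial conditions with a non-negative momentum distribution and $F(s,0)\le Bs^{-\gamma}$ for some $B$ and $0<\gamma<1$. The last condition holds whenever $\N$ vanishes as a positive power of $r$.

\medskip\noindent
{\bf Result 4.} {\it Let $g_1$ and $g_2$ correspond to two such solutions of the fixed coupling BK equation, and let $\mu\ge1$. If $g_1(s,0)\le\mu\,g_2(s,0)$ for all $s$, then $g_1(s,t)\le\mu\,g_2(s,t)$ for all $s$ and all $t\ge0$.}
\medskip

The starting point is the momentum space form of the equation \cite{kov} (see Ref.~\cite{kutak} for the form obeyed by the dipole gluon density). The function $\phi(s)=\int_0^\infty(dr/r)J_0(\sqrt s\,r)\N(r)$ satisfies $\partial_t\phi=\hat\chi\phi-\phi^2$, where $\hat\chi s^{-\gamma}=\chi(\gamma)s^{-\gamma}$ and $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Since $\int_0^\infty(dr/r)J_0(qr)[1-J_0(kr)]=\Theta(k-q)\ln(k/q)$, we have $2\phi=JF$. Applying $-2s\partial_s$ gives $\partial_tF=\hat\chi F-F\,JF$, that is,
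\begin{equation}
\partial_tF=LF+(1-F)\,JF,\qquad
(LF)(s)=\int_0^1dy\,\frac{F(sy)+F(s/y)-2F(s)}{1-y}.
\label{BKF}
\end{equation}
Here we used $\hat\chi=L+J$: the eigenvalues of $L$ and $J$ on $s^{-\gamma}$ are $\chi(\gamma)-1/\gamma$ and $1/\gamma$.

We first check that the momentum distribution remains non-negative. The operator $L$ generates a jump process $\xi_t$ in $\ln s$, with jumps $\pm\ln y$ at rate $dy/(1-y)$. The Feynman--Kac form of Eq.~(\ref{BKF}) is
\begin{equation}
1-F(s,t)=\left\langle\big[1-F(se^{\xi_t},0)\big]\exp\Big[-\int_0^td\tau\,(JF)(se^{\xi_\tau},t-\tau)\Big]\right\rangle_\xi .
\label{FK}
\end{equation}
Iterate this equation starting from $JF=0$. Each iterate $F_n$ lies in $[0,1]$ and is non-increasing in $s$, and the sequence increases with $n$. Moreover $F_{n+1}(t)\le e^{tL}F(0)+\int_0^td\tau\,e^{\tau L}JF_n(t-\tau)$, so that by induction
\begin{equation}
F_n(s,t)\le B\,e^{\chi(\gamma)t}s^{-\gamma}.
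\label{tail}
\end{equation}
The limit solves Eq.~(\ref{FK}) and has the same properties. Two solutions with this decay obey $|F-\tilde F|(t)\le\int_0^td\tau\,e^{\tau L}J|F-\tilde F|(t-\tau)$, and Gronwall's lemma for $\sup_s s^\gamma|F-\tilde F|$ shows that they coincide. Thus $F$ is the tail of a probability distribution at all $t$. In particular $0\le g\le1$, $g$ is non-increasing in $s$, $|s\partial_sg|=g-F\le1$, and $g\le Be^{\chi(\gamma)t}s^{-\gamma}/(1-\gamma)$.

Next we derive a closed equation for $g$. The average that maps $F$ to $g$ commutes with $L$. For the non-linear term we have
\[
\int_0^sds'\,(1-F)\,JF=s\,(1-g)\,Jg+\frac12\Big[sg^2-\int_0^sds'\,g^2\Big],
\]
as one verifies by differentiation, using $F=g+s\partial_sg$ and $Jg=g+JF$. We split $1/(1-y)=1+y/(1-y)$ in the part of $L$ that contains $g(sy)-g(s)$, and obtain
\begin{equation}
\partial_tg=L_0g+(1-g)\,Jg+\int_0^1dy\;I\big(g(s),\,g(sy)-g(s)\big),
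\label{BKg}
\end{equation}
where, with $u_+=\max(u,0)$,
\[
(L_0g)(s)=\int_0^1dy\,\frac{y\,[g(sy)-g(s)]+g(s/y)-g(s)}{1-y},\qquad
I(g,\Delta)=\int_0^\Delta du\,(1-g-u)_+ .
\]
The positive part could be inserted because $g(sy)\le1$. This is where unitarity is essential: the negative quadratic term never outweighs the real emission term. The bounds on $g$ and $s\partial_sg$ make all the integrals absolutely convergent and continuous, so Eq.~(\ref{BKg}) holds pointwise.

Let $\delta=g_1-\mu g_2$, and consider a point where $\delta(s)>0$, so that also $g_1(s)>g_2(s)$. The three terms of Eq.~(\ref{BKg}) can be estimated separately. First, $L_0\delta\le L_0\delta_+$. Second,
\[
(1-g_1)Jg_1-\mu(1-g_2)Jg_2=(1-g_1)J\delta-\mu(g_1-g_2)Jg_2\le J\delta_+ .
\]
Third, put $\Delta_i=g_i(sy)-g_i(s)\ge0$, so that $\Delta_1\le\mu\Delta_2+\delta_+(sy)$. The function $I$ is non-increasing in its first argument. In the second it is concave, vanishes at zero and has slope between 0 and 1. Hence
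\[
I(g_1,\Delta_1)\le I(g_2,\mu\Delta_2)+\delta_+(sy)\le\mu\,I(g_2,\Delta_2)+\delta_+(sy).
\]
Adding the three estimates, we find
\begin{equation}
\partial_t\delta\le(\hat\chi+1)\,\delta_+\qquad\mbox{wherever }\delta>0 .
\label{sub}
\end{equation}
Now compare $\delta$ with $E=\epsilon\,e^{\kappa t}s^{-\gamma'}$, where $\epsilon>0$, $0<\gamma'<\gamma$ and $\kappa>\chi(\gamma')+1$. Initially $\delta<E$. On a bounded interval of $t$ this remains true for small $s$, since $\delta\le1$, and for large $s$, since $g_1=O(s^{-\gamma})$. If it failed anywhere, there would be a first time and a finite $s>0$ at which $\delta=E$, with $\delta_+\le E$ at all other $s$. At that point $\partial_t\delta\ge\kappa E$. But the off-diagonal kernel of $\hat\chi$ is non-negative, so Eq.~(\ref{sub}) gives $\partial_t\delta\le[\chi(\gamma')+1]E$, a contradiction. Letting $\epsilon\to0$ proves Result 4.

An immediate consequence concerns the proton. If two initial conditions with the same $S_\perp$ have values of $\G_p$ that agree within a factor $\mu$ at all scales, their spectra at $p\le p_*$ agree within the same factor at every higher energy. For the nucleus we obtain our main result. Let $\bar\lambda(b)=\max[1,S_\perp T(b)]$.

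\medskip\noindent
{\bf Result 5.} {\it In the BK scenario, for every $\Omega$ in the class (\ref{mix}), every $x\le x_0$ and every $p\le p_*(z)$,
\begin{equation}
\int d^2b\;\frac{T(b)}{\bar\lambda^2}\;\Sigma_p\Big(z,\frac{p}{\sqrt{\bar\lambda}},\frac{m}{\sqrt{\bar\lambda}};x\Big)
\ \le\ \Sigma_A(z,p,m;x)\ \le\ A\,\Sigma_p(z,p,m;x),
\label{main}
\end{equation}
where the same $x$ and quark charge are used in all terms. Both bounds are optimal at every $x$. The upper bound also holds for any $f_p\ge0$ with $F_p(s,0)\le Bs^{-\gamma}$ if Eq.~(\ref{GM}) is used as the nuclear initial condition.}
\medskip

For $\lambda\ge1$, Eq.~(\ref{thick}) states that $g_p(s/\lambda,0)\le g_A(s,0)\le\lambda g_p(s,0)$. The fixed coupling equation is scale invariant, so $g_p(s/\lambda,t)$ is also a solution. Result 4, applied with $\mu=1$ and with $\mu=\lambda$, extends both inequalities to all $t$. We multiply by $2s$, integrate over $b$ and add the periphery, where $g_A=\lambda g_p$. This gives
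\begin{equation}
\int d^2b\;T(b)\,\G_p(x,s/\bar\lambda)\ \le\ \G_A(x,s)\ \le\ A\,\G_p(x,s).
\label{mainG}
\end{equation}
Equation (\ref{main}) follows from Result 1 and the scaling $H(\lambda u;p,m)=\lambda^{-1}H(u;p/\sqrt\lambda,m/\sqrt\lambda)$. With the initial condition (\ref{GM}), the inequality $g_A\le\lambda g_p$ at $t=0$ is supplied by Eq.~(\ref{jensen}) instead.

The lower bound is an equality at all $x$ for the GBW initial condition, for which $g_A(s,0)=g_p(s/\lambda,0)$. The upper bound is approached for $\Omega=\epsilon(1-e^{-Q_0^2r^2/4})$ as $\epsilon\to0$. In that case Eq.~(\ref{tail}) holds with $\gamma=1/4$ and $B=O(\epsilon)$, so that $F\,JF=O(\epsilon^2s^{-1/2})$ at fixed $t$. To first order in $\epsilon$ both targets then evolve linearly from initial conditions in the ratio $\lambda$, and $R\to1$. This completes the proof. The range $p\le p_*$ cannot be enlarged in a statement that covers all $x\le x_0$, because the expansion leading to Eq.~(\ref{cronin}) again gives $R-1\propto H''(0)$ for the GBW form at $x=x_0$.

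The lower bound can be expressed through observables. Let $\ell=A^{-1}\int d^2b\,T/\bar\lambda$. Since $\G_p$ is concave in $s$ and vanishes at the origin, $\G_p(s/\bar\lambda)\ge\G_p(s)/\bar\lambda$, and so $R\ge\ell$. The total shadowing limit, $R\propto A^{-1/3}$, is familiar from asymptotic studies of $pA$ collisions \cite{kkt,iit}. Here it appears as a floor valid at all energies. If in addition $\bar\lambda\le\Lambda\equiv m_b^2/m_c^2$, then $\G_p(s/\bar\lambda)$ lies above the chord joining $\G_p(s/\Lambda)$ and $\G_p(s)$. For bottom quarks with $p\le p_*$ this gives
\begin{equation}
\Theta_A+(1-\Theta_A)\,\varrho\le R_b\le1,\qquad
\Theta_A=\frac{\Lambda\ell-1}{\Lambda-1},\qquad
\varrho=\frac{e_b^2m_c^4}{e_c^2m_b^4}\,\frac{\Sigma^{c}_p(z,p\,m_c/m_b,m_c;x)}{\Sigma^{b}_p(z,p,m_b;x)}\le1 .
\label{cb}
\end{equation}
The ratio $\varrho$ involves only charm and bottom production on the proton, which is the target in $pPb$ collisions. For lead, Ref.~\cite{cgls} has $S_\perp=16.36$ mb, and its profile gives $1\le\lambda<4$ for $b\le6.3$ fm. Hence $\ell\ge\pi(6.3\ {\rm fm})^2/(AS_\perp)>0.366$. With this geometry and the masses of Table~\ref{tab}, we obtain for $p\le p_*$ and all $x\le x_0$
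\begin{equation}
0.36\le R_c\le1,\qquad 0.31+0.69\,\varrho\le R_b\le1 .
\end{equation}

We next consider larger transverse momenta. Let $\hat H$ be the smallest function in ${\cal C}$ that lies above $H$, and let $K=\sup_u\hat H(u)/H(u)$. This number is fixed by Eq.~(\ref{closed}), depends only on $z$ and $p/m$, and equals 1 for $p\le p_*$.

\medskip\noindent
{\bf Result 6.} {\it In both scenarios $R\le K(z,p/m)$ at all $p$, independently of the nucleus and of the energy. For $p\ge m$,}
\begin{equation}
R\le K\le\frac{p^2+m^2}{2\,p\,m\,[z^2+(1-z)^2]} .
\label{ceil}
\end{equation}

Since $f_A\ge0$ and $\G_A\le A\G_p$, Eq.~(\ref{order}) gives $\int f_AH\le\int f_A\hat H\le A\int f_p\hat H\le AK\int f_pH$. To bound $K$ for $c<0$, put $X=v/\rho$ and $\varphi=\min(v,X,1)$. The function $X$ lies below $\min(v,1)$ only for $2|c|<v<1/(2|c|)$. On the closure of this interval $-\rho^5X''=(c^2+3)v-2|c|(v^2+1)>0$, so $\varphi\in{\cal C}$. From $\rho^2\ge(1-c^2)\max(1,v^2)$ we have $\varphi\le X\le\varphi/\sqrt{1-c^2}$, and Eq.~(\ref{kernel}) gives $aX\le DH\le X$. Therefore
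\[
H\le\frac{\varphi}{D\sqrt{1-c^2}}\le\frac{H}{a\sqrt{1-c^2}},
\]
which is Eq.~(\ref{ceil}), because $\sqrt{1-c^2}=2pm/(p^2+m^2)$. We do not claim that this ceiling is optimal.

These inequalities hold at each $z$, $p$ and $x$, so they survive the convolution (\ref{upc}) with any photon flux, including the survival factors for the emitting ion. The proton reference must be folded with the same flux. In particular, the quark spectrum in $PbPb$ collisions cannot exceed $A$ times this reference for $p_T\le m_Q$, at any rapidity where the formalism applies. Requiring the nuclear target to break up, as in the $Xn0n$ selection \cite{cms,cgls}, only removes events and preserves the upper bounds. For $D$ and $B$ mesons with a non-negative, target independent fragmentation function, the nuclear modification factor is at most the average of $K$ over the parent quarks produced on the proton. Any enhancement of the mesons must therefore come from parents with $p>p_*$. For the cross section integrated over $p$ at fixed $x$, a Feynman parameter gives
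\begin{equation}
\int d^2p\,H(u)=\pi\int_0^1dy\,\big[a+2(1-a)y(1-y)\big]\frac{u}{m^2+y(1-y)u}\ \in\ {\cal C}.
\end{equation}
The bounds of Results 2, 3 and 5 thus also hold after integration over all $p$. This covers the rapidity distributions and total cross sections as defined in Ref.~\cite{gss}, where $x=4m^2/W^2$, whatever the shape of the fragmentation function.

Finally, we summarize. In the leading order dipole formalism, the heavy quark photoproduction spectrum is a positive average of the integrated gluon distribution exactly when $p_T\le p_*$, with $p_*$ between $m_Q$ and $1.094\,m_Q$. In this range no non-negative gluon distribution yields a Cronin enhancement through Glauber--Mueller rescattering, while at every larger $p_T$ some distribution does. Fixed coupling BK evolution preserves the ordering of integrated gluon distributions. As a consequence, uniform model differences are not amplified at higher energies, and the nuclear spectrum obeys the optimal bounds (\ref{main}). We have not proved Results 4 and 5 for running coupling evolution or for evolution that couples different impact parameters, and next-to-leading order corrections to the kernel are not included. The results in the GM scenario do not depend on how the proton amplitude evolves. A measured violation of these bounds could not be removed by refitting the dipole amplitude within the stated classes, and would signal physics beyond the corresponding scenario.

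\end{document}
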